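\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cd}{C_{det}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Finite speed of propagation for SPME: a short proof]{A short proof of finite speed of propagation for stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic porous medium equation, finite speed of propagation, hole-filling, very weak subsolution, obstacle problem.}
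\subjclass[2020]{60H15, 35K65; 35B51, 76S05}

\begin{document}

\begin{abstract}
We give a short proof of Gess's explicit bounds on the speed of propagation for porous media equations with linear multiplicative noise. It covers all dimensions, all exponents $m>1$, all continuous driving signals and the original class of very weak subsolutions. The equation is tested with the solution of a stationary obstacle problem. This replaces the dual parabolic problem and its regularizations, and no existence or regularity theory for the nonlinear equation is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the growth of the support for the stochastic porous media equation (SPME)
\begin{equation}\label{eqn:SPME}
\begin{split}
 dX_t&=\Delta\Phi(X_t)\,dt+\sum_{k=1}^N f_kX_t\circ dz^{(k)}_t\quad\text{on }[0,T]\times\mcO,\\
 X(0)&=X_0\quad\text{on }\mcO,
\end{split}
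\end{equation}
with zero Dirichlet data. Here $\mcO\subseteq\R^d$ is a smooth bounded domain, $\Phi(u)=|u|^{m-1}u$ with $m>1$, the coefficients $f_k$ are smooth, and the signals $z^{(k)}$ are arbitrary continuous functions. All statements are pathwise.

A hole-filling property was obtained by Barbu and R\"ockner \cite{BR12} for Brownian signals, $d\le3$ and $m\le5$. Gess \cite{G13} then proved finite speed of propagation for all $d$, all $m>1$ and all continuous signals. His bounds are explicit, and their constants tend to the classical deterministic one on small balls and on short time intervals. Fischer and Gr\"un \cite{FG15} later developed a stochastic energy method for Wiener noise, which also yields waiting times and has recently been extended to conservative noise \cite{GSU26,SU26}. That method combines It\^o's formula with interpolation inequalities and a probabilistic iteration, and it does not treat general continuous signals.

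We reprove the main result of \cite{G13}, that is, the two hole-filling theorems and the two propagation theorems of \cite[Section 3.1]{G13}. They are Theorems \ref{thm:balls}--\ref{thm:prop_t} below.

The original proof has three parts. The first is the construction of two barriers. The second and longest is a comparison theorem for very weak solutions, proved by duality as in the deterministic theory (cf.\ \cite[Theorem 6.5]{V07}). There one smooths the coefficients, partitions the time interval according to the oscillation of the noise, solves a backward parabolic problem on each piece, controls the blow-up of its $H^2$ norm and passes to the limit. The third part deals with $\partial\mcO$ by solving \eqref{eqn:SPME} on a larger domain, which requires the existence and continuity theory of \cite{G14}.

We replace the second part by the following observation. Omit the noise for a moment, let $u$ be a subsolution and $w$ a barrier, and put $p=u-w$, $q=u^m-w^m$. Then $\partial_tp\le\Delta q$ and $pq\ge0$. Consider
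\begin{equation}\label{eqn:E}
 E(p):=\sup\Big\{\int\big(p\vp-\tfrac12|\nabla\vp|^2\big)\,d\xi\ \Big|\ 0\le\vp\in H^1_0\Big\}\ge 0,
\end{equation}
which vanishes if and only if $p\le0$. The maximizer solves the obstacle problem $-\Delta\vp=p\mathbf 1_{\{\vp>0\}}$. It is non-negative and lies in $H^2$, so it is an admissible test function even for very weak subsolutions, and formally
\[
 \frac{d}{dt}E(p_t)\le\int q\,\Delta\vp\,d\xi=-\int_{\{\vp>0\}}pq\,d\xi\le0 .
\]
The terms created by the noise also live on $\{\vp>0\}$, and Young's inequality absorbs them. For the same reason, the barrier needs to be a supersolution only where it comes close to $u$. We can therefore compare on all of $\mcO$, and the third part of the original proof disappears. Finally, one barrier serves for all four theorems.

The following ingredients are due to others. The exponential transformation of \eqref{eqn:SPME} goes back to \cite{BDPR09,BR11}. The barrier is the classical quadratic one (cf.\ \cite[Lemma 14.5]{V07}); its use for \eqref{eqn:SPME}, with the noise frozen in space or in time, is due to \cite{G13}. Without the constraint $\vp\ge0$, \eqref{eqn:E} is half the squared $H^{-1}$ norm, whose role for the porous medium equation goes back to Br\'ezis \cite{B71}. Such norms give uniqueness of distributional solutions \cite{BC79}, also in the presence of lower order terms \cite{BR22}, and our estimate is a one-sided version of those arguments. With the constraint, $\sqrt{2E(p)}$ is the $H^{-1}$ distance from $p$ to the non-positive cone. Proving invariance of a convex set through the distance to it is a standard device for nonlinear semigroups \cite[Chapter IV]{B73}; see also \cite{LV15} for order preservation in the $H^{-1}$ framework. The $H^2$ regularity for the obstacle problem is classical \cite{BS68}, and we include a proof. Our contribution is the use of this test function for very weak subsolutions, for which we know of no earlier reference, and the resulting shorter proof.

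We do not reprove the application to random attractors in \cite{G13}, nor its comparison theorem in full generality, since comparison with a classical barrier is all we need. The more general coefficients that arise in that application are treated in Appendix \ref{sec:general}.

Let us fix some notation. Throughout, $D$ is a smooth bounded domain, later taken to be $\mcO$ or a ball. We write $\ell:=\diam D$, $D_T:=[0,T]\times D$, and $\nu$, $\vartheta$ for the outer normal and the surface measure on $\partial D$. The open and closed $h$-neighborhoods of a set $S\subseteq\R^d$ are $B_h(S)$ and $\bar B_h(S)$. Supports are closed subsets of $\bar D$, and time is written as a subscript. As in \cite{G13}, the $f_k$ are restrictions of smooth functions on $\R^d$, which we fix. Besides basic Sobolev space theory we use three linear facts.
\begin{enumerate}
\item[(F1)] If $\vp\in H^1_0(D)$ and $\Delta\vp\in L^2(D)$, then $\vp\in H^2(D)$ and $\|\vp\|_{H^2}\le C\|\Delta\vp\|_{L^2}$ \cite[Theorem 8.12]{GT}.
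\item[(F2)] If $v\in H^1(D)$, then $\nabla v=0$ a.e.\ on $\{v=0\}$ \cite[Lemma 7.7]{GT}.
\item[(F3)] Every non-negative $\vp\in H^2(D)\cap H^1_0(D)$ is the $H^2$ limit of non-negative functions in $C^\infty(\bar D)$ that vanish on $\partial D$. One may take $e^{\ve\Delta}\vp$, where $e^{\ve\Delta}$ is the Dirichlet heat semigroup \cite[Theorems 10.1--10.3]{B11}.
\end{enumerate}

For orientation we recall the deterministic result \cite[Theorem 14.6]{V07}, which will not be used. If $0\le u\le H$ solves $\partial_tu=\Delta u^m$, then in time $t$ its support advances by at most $(tH^{m-1}/\Cd)^{1/2}$, where
\[
 \Cd:=\frac{m-1}{2dm(m-1)+4m}.
\]

\section{Linear multiplicative space-time noise}

Put $\mu_t(\xi):=-\sum_{k=1}^Nf_k(\xi)z^{(k)}_t$. We only use that $\mu$ and its first two spatial derivatives are continuous in $(t,\xi)$. Equation \eqref{eqn:SPME} is understood as the equation
\begin{equation}\label{eqn:trans}
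 \partial_tY=e^{\mu}\Delta\Phi(e^{-\mu}Y)\qquad\text{for }Y_t:=e^{\mu_t}X_t .
\end{equation}
We work in the same class as \cite[Section 3.1]{G13}.

\begin{definition}[Very weak subsolutions]\label{def:sub}
Let $X_0\in L^1(D)$ and $g\in L^\infty([0,T]\times\partial D)$. A \emph{subsolution on $D$} with initial value $X_0$ and boundary value $g$ is a bounded, non-negative function $X\in C((0,T]\times D)$ such that
\begin{align*}
 \int_{D_T}Y\partial_r\eta\,d\xi dr+\int_DY_0\eta_0\,d\xi
 \ge&-\int_{D_T}X^m\Delta(e^\mu\eta)\,d\xi dr\\
 &+\int_0^T\!\!\int_{\partial D}\Phi(g)\,\partial_\nu(e^\mu\eta)\,d\vartheta dr
\end{align*}
for all non-negative $\eta\in C^{1,2}(\bar D_T)$ that vanish on $[0,T]\times\partial D$ and at time $T$.
\end{definition}

By dominated convergence, $t\mapsto X_t$ is continuous from $(0,T]$ to $L^2(D)$. Taking $\eta=\chi(r)\vp(\xi)$ and letting $\chi$ tend to $\mathbf 1_{[s,t]}$, we thus get
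\begin{equation}\label{eqn:sub}
 \int_D(Y_t-Y_s)\vp\,d\xi\le\int_s^t\Big(\int_DX^m\Delta(e^\mu\vp)\,d\xi-\int_{\partial D}\Phi(g)\,\partial_\nu(e^\mu\vp)\,d\vartheta\Big)dr
\end{equation}
for all $0\le s<t\le T$ and all non-negative $\vp\in C^2(\bar D)$ vanishing on $\partial D$. From now on the equation is used only in this form, which permits three reductions.
\begin{enumerate}
\item[(R1)] We may restrict $X$ to a time interval $[s,s+t]$ and shift it to $[0,t]$. The initial value becomes $X_s$, and $\mu$ becomes $\mu_{s+\cdot}$.
\item[(R2)] We may replace $\mu$ by $\mu-\mu_0$, keeping $X$, $X_0$ and $g$. To see this, use $e^{-\mu_0}\vp$ in \eqref{eqn:sub}.
\item[(R3)] After decreasing $X_0$, we may assume $0\le X_0\le\|X\|_{L^\infty(D_T)}$ and $Y_0\le\|Y\|_{L^\infty(D_T)}$. Indeed, choose $s_n\downarrow0$ such that $X_{s_n}$ has a weak limit $\tilde X_0$ in $L^2(D)$. This limit obeys both bounds. Inequality \eqref{eqn:sub} on $[0,s_n]$ gives $\tilde X_0\le X_0$, and on $[s_n,t]$ it shows that $\tilde X_0$ is again an initial value.
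\end{enumerate}

\subsection{Comparison with a barrier}

Let $E$ be the functional \eqref{eqn:E} on the domain $D$.

\begin{lemma}[The test function]\label{lem:obstacle}
For $p\in L^2(D)$, the supremum in \eqref{eqn:E} is attained at some non-negative $\vp\in H^2(D)\cap H^1_0(D)$, and
\[
 -\Delta\vp=p\,\mathbf 1_{\{\vp>0\}},\qquad E(p)=\tfrac12\|\nabla\vp\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The functional $J(v):=\int_D(pv^+-\frac12|\nabla v|^2)\,d\xi$ has a maximizer $\vp$ in $H^1_0(D)$, by Poincar\'e's inequality and Rellich's theorem. Since $J(v^+)\ge J(v)$, we may take $\vp\ge0$, and then $J(\vp)=E(p)$.

Let $\zeta\in C_c^\infty(D)$. The positive part is $1$-Lipschitz, so letting $\ve\downarrow0$ in $J(\vp\pm\ve\zeta)\le J(\vp)$ gives $|\int\nabla\vp\cdot\nabla\zeta|\le\int|p||\zeta|$. Hence $\Delta\vp\in L^2$, and $\vp\in H^2$ by (F1). Differentiating $J((1+\ve\zeta)\vp)$ at $\ve=0$ gives $(p+\Delta\vp)\vp=0$. This proves the equation on $\{\vp>0\}$ and, upon integration, the formula for $E(p)$. On $\{\vp=0\}$ we have $\nabla\vp=0$ and $\Delta\vp=0$ a.e., by (F2) applied twice.
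\end{proof}

\begin{theorem}[Comparison]\label{thm:comp}
Let $X$ be a subsolution on $D$. Let $Z\ge0$ be such that $Z^m\in C([0,T];C^2(\bar D))$ and $W:=e^\mu Z\in C^1([0,T];C(\bar D))$. Suppose that $X_0\le Z_0$, that $g\le Z$ on $[0,T]\times\partial D$, and that for some $\delta>0$
\[
 \partial_tW\ge e^\mu\Delta Z^m\quad\text{at all points of $(0,T]\times D$ where }W<Y+\delta .
\]
Then $X\le Z$ on $(0,T]\times D$.
\end{theorem}

\begin{proof}
Set $a:=e^\mu$, $p:=Y-W$ and $q:=X^m-Z^m$. There are constants $c,A>0$ such that
\begin{equation}\label{eqn:pq}
 apq\ge cq^2,\qquad a\Delta Z^m-\partial_tW\le A|q| .
\end{equation}
The first inequality holds because $u\mapsto u^m$ is increasing and locally Lipschitz. In the second, the left side is bounded, and where it is positive we have $|q|\ge(\delta/a)^m$.

Multiply the second inequality by $\vp$, integrate over $[s,t]\times D$, apply Green's formula and add \eqref{eqn:sub}. The resulting boundary integrand $(Z^m-\Phi(g))\partial_\nu(a\vp)$ is non-positive, since $\partial_\nu(a\vp)\le0$. Therefore
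\begin{equation}\label{eqn:diff}
 \int_D(p_t-p_s)\vp\,d\xi\le\int_s^t\!\!\int_D\big(q\Delta(a\vp)+A|q|\vp\big)\,d\xi dr,\qquad0\le s<t\le T.
\end{equation}
By (F3), this holds for all non-negative $\vp\in H^2(D)\cap H_0^1(D)$.

Write $E_t:=E(p_t)$ and let $\vp_t$ be the maximizer from Lemma \ref{lem:obstacle}. By (F1), the $\vp_t$ are bounded in $H^2(D)$. Since $\vp_t$ is a competitor for $E_s$,
\begin{equation}\label{eqn:incr}
 E_t-E_s\le\int_D(p_t-p_s)\vp_t\,d\xi\qquad\text{for all }s,t\in[0,T].
\end{equation}
Thus $t\mapsto E_t$ is continuous on $(0,T]$. It is continuous at $0$ as well, because $E_0=0$, and \eqref{eqn:diff}, \eqref{eqn:incr} give $E_t\le Ct$.

Fix $t>0$ and let $\vp=\vp_t$. At time $t$, the integrand on the right of \eqref{eqn:diff} vanishes a.e.\ on $\{\vp=0\}$. On $\{\vp>0\}$ it equals
\begin{equation}\label{eqn:young}
\begin{split}
 -apq+q(2\nabla a\cdot\nabla\vp+\vp\Delta a)+A|q|\vp
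 &\le-cq^2+C|q|(|\nabla\vp|+\vp)\\
 &\le C'(|\nabla\vp|^2+\vp^2).
\end{split}
\end{equation}
Now combine \eqref{eqn:incr} with \eqref{eqn:diff}, divide by $t-s$ and let $s\uparrow t$. Since $q\in C((0,T];L^2(D))$ and $a\in C([0,T];C^2(\bar D))$, we obtain from \eqref{eqn:young} and Poincar\'e's inequality
\[
 \limsup_{s\uparrow t}\frac{E_t-E_s}{t-s}\le\beta E_t,
\]
with $\beta$ independent of $t$. If $e^{-(\beta+1)t}E_t$ had a positive maximum, it would be attained at some $t>0$, and there the left side would be at least $(\beta+1)E_t$. This is impossible. Hence $E_t=0$, that is $p_t\le0$, for all $t$.
\end{proof}

\subsection{Finite speed of propagation}

All four theorems follow from one criterion for $X_t$ to vanish at a given point. For $\rho>0$ and $\psi\in C^2(\bar D)$ let
\[
 N_\rho(\psi):=\sup_D\big\{(1+m\rho|\nabla\psi|)^2+m\rho^2|\Delta\psi|\big\}.
\]

\begin{proposition}[Vanishing at a point]\label{prop:point}
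Let $X$ be a subsolution on $D$, and let $\xi_1\in D$, $M\ge0$, $\rho>0$. Suppose that $(M|\xi-\xi_1|^2)^{1/(m-1)}$ is an upper bound for $Y_0$ on $D$, for $e^\mu g$ on $[0,T]\times\partial D$, and for $Y$ on $(0,T]\times(D\setminus B_\rho(\xi_1))$. Set
\[
 \Lambda(t):=\int_0^tN_\rho(\mu_r)\sup_{D\cap B_\rho(\xi_1)}e^{-(m-1)\mu_r}\,dr .
\]
Then $X_t(\xi_1)=0$ for all $t\in(0,T]$ with $M\Lambda(t)\le\Cd$.
\end{proposition}

For $\rho=\ell$ the set $D\setminus B_\rho(\xi_1)$ is empty, so only the data are constrained.

\begin{proof}
As $X$ is continuous and $\Lambda$ is strictly increasing, we may assume $M\Lambda(t)<\Cd$. Choose $M'>M$ with $M'\Lambda(t)<\Cd$. For $r\in[0,t]$ and $x:=\xi-\xi_1$ define
\begin{equation}\label{eqn:barrier}
 W_r(\xi):=\big(\theta(r)|x|^2\big)^{\frac1{m-1}},\qquad\theta(r):=\frac{M'}{1-M'\Lambda(r)/\Cd},
\end{equation}
and $Z:=e^{-\mu}W$. Since $\theta\ge M'>M$, we have $X_0\le Z_0$ and $g\le Z$, and $W\ge Y+\delta$ outside $B_\rho(\xi_1)$ for some $\delta>0$.

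Let $\gamma:=\frac{2m}{m-1}>2$. Then $W^m=\theta^{m/(m-1)}|x|^\gamma$ is $C^2$ in space, and
\[
 \Delta|x|^\gamma=\kappa|x|^{\frac2{m-1}},\qquad\kappa:=\gamma(\gamma+d-2)=\frac1{(m-1)\Cd}\ge\gamma .
\]
From $\theta'=\Lambda'\theta^2/\Cd$ we get $\partial_rW=\kappa\Lambda'\theta W$. Hence, in $D\cap B_\rho(\xi_1)$,
\begin{align*}
 e^\mu\Delta Z^m
 &=\theta We^{-(m-1)\mu}\Big(\kappa-2m\gamma\,x\cdot\nabla\mu+|x|^2\big(m^2|\nabla\mu|^2-m\Delta\mu\big)\Big)\\
 &\le\kappa\,\theta We^{-(m-1)\mu}N_\rho(\mu_r)\le\partial_rW .
\end{align*}
Theorem \ref{thm:comp} on $[0,t]$ gives $0\le X_t(\xi_1)\le Z_t(\xi_1)=0$.
\end{proof}

It remains to choose $M$ and $\rho$. Below, $\|\cdot\|_\infty$ is the supremum norm on $D$, and $1/0:=\infty$. For an increasing function $F$ on a time interval, $F^{-1}(y)$ denotes the largest $t$ in that interval with $F(t)\le y$. All assertions are trivial at $t=0$, so $t>0$ in the proofs.

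\begin{theorem}[Hole-filling for small balls]\label{thm:balls}
Let $X$ be a subsolution on $D=B_R(\xi_0)$ with $X_0=0$, and let $H:=\|e^\mu g\|_{L^\infty([0,T]\times\partial D)}$. Put
\[
 F(t):=\int_0^te^{-(m-1)\mu_r(\xi_0)}dr,\qquad
 C_R^{-1}:=\sup_{r\le T}N_{2R}(\mu_r)\,e^{(m-1)\|\mu_r-\mu_r(\xi_0)\|_\infty}.
\]
For $t\le F^{-1}(R^2\Cd C_R/H^{m-1})$, the function $X_t$ is zero on the ball with center $\xi_0$ and radius
\[
 R-\Big(\frac{H^{m-1}F(t)}{\Cd\,C_R}\Big)^{1/2}.
\]
The map $R\mapsto C_R$ is continuous and non-increasing, and $C_R\to1$ as $R\downarrow0$.
\end{theorem}

\begin{proof}
For $\xi_1\in D$ let $\sigma:=R-|\xi_1-\xi_0|$. Proposition \ref{prop:point} applies with $M=H^{m-1}/\sigma^2$ and $\rho=2R$, and $\Lambda\le F/C_R$. So $X_t(\xi_1)=0$ whenever $\sigma^2\ge H^{m-1}F(t)/(\Cd C_R)$. The properties of $C_R$ follow from its formula.
\end{proof}

For short times the relevant constant is
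\begin{equation}\label{eqn:Ct}
 C_t:=e^{2(m-1)\omega_t}\sup_{r\le t}N_\ell(\mu_r-\mu_0),\qquad\omega_t:=\sup_{r\le t}\|\mu_r-\mu_0\|_\infty .
\end{equation}
It is continuous and non-decreasing in $t$, and $C_t\to1$ as $t\downarrow0$. If $\mu_0=0$ and $\rho=\ell$, then
\begin{equation}\label{eqn:Lambda}
 \Lambda(t)\le t\,C_t\,e^{-(m-1)\omega_t}.
\end{equation}

\begin{theorem}[Hole-filling for small times]\label{thm:times}
Let $X$ be a subsolution on $D=B_R(\xi_0)$ with $X_0=0$, and let $H:=\|g\|_{L^\infty([0,T]\times\partial D)}$. For all $t\in[0,T]$ with $tC_t\le R^2\Cd/H^{m-1}$, the function $X_t$ is zero on the ball with center $\xi_0$ and radius
\[
 R-\Big(\frac{H^{m-1}\,t\,C_t}{\Cd}\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
By (R2) we may assume $\mu_0=0$. With $\xi_1$ and $\sigma$ as before, Proposition \ref{prop:point} applies on $[0,t]$ with $M=(e^{\omega_t}H)^{m-1}/\sigma^2$ and $\rho=\ell$. By \eqref{eqn:Lambda}, $X_t(\xi_1)=0$ whenever $\sigma^2\ge H^{m-1}tC_t/\Cd$.
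\end{proof}

We come to the two forms of finite speed of propagation, so now $D=\mcO$ and $g=0$. If $X_s=0$, then $X$ vanishes at all later times, by Proposition \ref{prop:point} with $M=0$ and $\rho=\ell$. We may therefore assume $\supp X_s\ne\emptyset$.

Let $L$ be the supremum of $|\nabla\mu_r|$ and $|\Delta\mu_r|$ over $r\in[0,T]$ and the convex hull of $\bar\mcO$, and put
\[
 G(\rho):=e^{2(m-1)L\rho}\big((1+mL\rho)^2+mL\rho^2\big).
\]
Fix any $K>(G(\ell)-1)/\ell$. Since $G$ is convex and $G(0)=1$, we have $G(\rho)<1+K\rho$ for $0<\rho\le\ell$.

\begin{theorem}[Finite speed of propagation, small distances]\label{thm:prop_h}
Let $X$ be a subsolution on $\mcO$ with $g=0$, and let $H:=\|e^\mu X\|_{L^\infty(\mcO_T)}$. For $s\in[0,T]$ and $h>0$ put $S:=\supp X_s$ and
\[
 F_h(t):=\int_0^te^{-(m-1)\inf_{\partial B_h(S)}\mu_{s+r}}\,dr\quad(t\le T-s),\qquad C_h:=\frac1{1+Kh}.
\]
Then
\[
 \supp X_{s+t}\subseteq B_h(S)\qquad\text{for }0\le t\le T_h:=F_h^{-1}\Big(h^2\frac{\Cd}{H^{m-1}}C_h\Big).
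\]
\end{theorem}

\begin{proof}
By (R1) and (R3) we may assume that $s=0$, that $Y_0\le H$ and that $Y_0=0$ off $S$. Let $\xi_1\in\mcO$ satisfy $X_t(\xi_1)>0$, and let $\rho:=\dist(\xi_1,S)$. If $\rho>0$, then Proposition \ref{prop:point} applies with $M=H^{m-1}/\rho^2$ and forces $M\Lambda(t)>\Cd$. Since $\mu_r\ge\mu_r(\xi_1)-L\rho$ on $\mcO\cap B_\rho(\xi_1)$, this gives
\begin{equation}\label{eqn:supp}
 \Cd\,\rho^2\le H^{m-1}G(\rho)\int_0^te^{-(m-1)(\mu_r(\xi_1)+L\rho)}\,dr .
\end{equation}
The inequality is trivial if $\rho=0$, and it extends by continuity to all $\xi_1\in\supp X_t$.

Suppose that some $\xi_1\in\supp X_t$ has $\rho\ge h$. A shortest segment from $\xi_1$ to $S$ meets $\partial B_h(S)$, so $\inf_{\partial B_h(S)}\mu_r\le\mu_r(\xi_1)+L\rho$. Then \eqref{eqn:supp} yields
\[
 \frac{H^{m-1}F_h(t)}{\Cd}\ge\frac{\rho^2}{G(\rho)}>\frac{\rho^2}{1+K\rho}\ge\frac{h^2}{1+Kh},
\]
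that is, $t>T_h$.
\end{proof}

\begin{theorem}[Finite speed of propagation, small times]\label{thm:prop_t}
Let $X$ be a subsolution on $\mcO$ with $g=0$, and let $H:=\|X\|_{L^\infty(\mcO_T)}$. For $s\in[0,T]$ let $C_t$ be given by \eqref{eqn:Ct} with $\mu_{s+\cdot}$ in place of $\mu$. Then
\[
 \supp X_{s+t}\subseteq\bar B_{(H^{m-1}tC_t/\Cd)^{1/2}}(\supp X_s)\qquad\text{for }0\le t\le T-s .
\]
\end{theorem}

\begin{proof}
Let $S:=\supp X_s$. By (R1)--(R3) we may assume that $s=0$, $\mu_0=0$, $X_0\le H$ and $X_0=0$ off $S$. For $\xi_1\in\mcO$ at distance $\sigma>0$ from $S$, Proposition \ref{prop:point} applies with $M=H^{m-1}/\sigma^2$ and $\rho=\ell$. By \eqref{eqn:Lambda}, $X_t(\xi_1)=0$ whenever $\sigma^2\ge H^{m-1}tC_t/\Cd$.
\end{proof}

\begin{remark}[Relation to the statements in \cite{G13}]\
\begin{enumerate}
\item The theorems in \cite{G13} assert that $C_R$, $C_h$, $C_t$ are continuous and monotone with limit $1$. This limit is the local optimality referred to there. Our formulas differ from those in the original proofs, but have these properties and do not depend on $X$.
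\item If the $f_k$ tend to $0$ locally in $C^2$, then $C_R$ and $C_t$ tend to $1$, and $K$ may be taken to tend to $0$. So the deterministic bounds are recovered for vanishing noise. If the $f_k$ are constant, then $C_R=1$, which is the bound for spatially homogeneous noise in \cite[Section 2]{G13}.
\item In $F_h$ we have written out the time shift by $s$, which is implicit in the reduction to $s=0$ in \cite{G13}. Let $F_0$ be defined like $F_h$, with $\partial S$ in place of $\partial B_h(S)$. The additional assertion $T_h-F_0^{-1}(h^2\Cd/H^{m-1})\to0$ as $h\to0$ holds because, for $H>0$, both terms are $O(h^2)$.
\item In Theorem \ref{thm:prop_t}, replacing $C_t$ by $(1+t)C_t$ gives the inclusion in the open neighborhood for $t>0$. Maximizing $C_t$ over $s$, with $\mu_r:=\mu_T$ for $r>T$, gives one function that works for all $s$. Both changes preserve the properties in (1).
\end{enumerate}
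\end{remark}

\appendix

\section{More general perturbations}\label{sec:general}

The study of random attractors in \cite{G13} leads to equations
\begin{equation}\label{eqn:general}
 \partial_tY=a\,\Delta(bY^m)
\end{equation}
whose coefficients may vanish at $t=0$. In the notation used there, $a=\rho_1$ and $b=\rho_2^m$. Subsolutions $Y$ with zero boundary value are defined as in Definition \ref{def:sub}, with $bY^m\Delta(a\eta)$ in place of $X^m\Delta(e^\mu\eta)$. The condition on $a$ below covers both cases (A1') and (A2') of \cite[Appendix A.2]{G13}.

\begin{theorem}
Let $a,b\in C([0,T];C^2(\bar\mcO))$ be non-negative, with $|\nabla a|^2+|\Delta a|^2\le Ca$. Let $Y$ be a subsolution to \eqref{eqn:general} on $\mcO$ with zero boundary value. Put $H:=\|Y\|_{L^\infty(\mcO_T)}$ and $\lambda:=\sup_{\mcO_T}a(b+2\ell|\nabla b|+\ell^2|\Delta b|)$. Then
\[
 \supp Y_{s+t}\subseteq\bar B_{(H^{m-1}\lambda t/\Cd)^{1/2}}(\supp Y_s)\qquad\text{for }0\le s\le s+t\le T .
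\]
\end{theorem}

\begin{proof}
As in (R1) and (R3), assume $s=0$ and $0\le Y_0\le H$. Let $\xi_1\in\mcO$ have distance at least $\sigma$ from $\supp Y_0$, where $\sigma>(H^{m-1}\lambda t/\Cd)^{1/2}$. Define $W$ on $[0,t]$ by \eqref{eqn:barrier} with $M'=H^{m-1}/\sigma^2$ and $\Lambda(r)=\lambda r$. Then $Y_0\le W_0$ and, on all of $\mcO$,
\[
 a\Delta(bW^m)=\theta Wa\big(\kappa b+2\gamma\,x\cdot\nabla b+|x|^2\Delta b\big)\le\kappa\lambda\theta W=\partial_rW .
\]
Hence $p:=Y-W$ and $q:=b(Y^m-W^m)$ satisfy \eqref{eqn:diff} with $A=0$, and $pq\ge cq^2$ for some $c>0$. In place of \eqref{eqn:young} we have
\begin{align*}
 -apq+q(2\nabla a\cdot\nabla\vp+\vp\Delta a)&\le-caq^2+C\sqrt a\,|q|(|\nabla\vp|+\vp)\\
 &\le C'(|\nabla\vp|^2+\vp^2).
\end{align*}
The rest of the proof of Theorem \ref{thm:comp} applies without change and gives $Y\le W$. In particular, $Y_t(\xi_1)=0$.
\end{proof}

\end{document}
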